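\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Fb}{\bar F}

\begin{document}
\title{Limit laws and sharp large deviations for the fidelity of
random multi-qubit states under local noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the fidelity distribution of a random $n$-qudit
state depends on $n$ when an arbitrary channel acts independently on
each qudit. The variance decays at one of three explicit rates. The
distribution becomes Gaussian, with exponentially small error, except
for a short list of channels whose limit laws we also find. Outside
this list, states that beat the average fidelity by a fixed factor
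are doubly exponentially rare. We obtain the exact exponent for every
such channel, and the leading constant under non-degeneracy
conditions. We evaluate the results for the zero temperature bath and
the dephasing, collective dephasing and depolarising channels, and
compare them with the exact laws for GHZ-type and W-type states. For
the zero temperature bath the rate function changes form at damping
probability $(\sqrt5-1)/2$.
\end{abstract}
\maketitle

\section{Introduction}

Noise limits the size of a useful quantum register. It is usually
characterised one qubit at a time, so one needs to know what a given
single-qubit noise does to the states of many qubits. Narang, Dogra
and Arvind~\cite{NDA} studied this question by sampling. They drew
general, GHZ-type and W-type states of up to eight qubits, applied
four channels, and recorded the averages and histograms of the
fidelity. The data showed a different size dependence for different
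classes and channels, and histograms for general states that narrow
as qubits are added.

Let a channel $\Phi(\rho)=\sum_m A_m\rho A_m^\dagger$ on
$\mathbb C^d$, $d\ge2$, act on each of $n$ sites. Put $D=d^n$, and
let $K_m$ be Kraus operators of $\Phi^{\otimes n}$. The fidelity of a
pure state with its image is
\begin{equation}
F(\psi)=\langle\psi|\Phi^{\otimes n}(|\psi\rangle\langle\psi|)|\psi\rangle
=\sum_m|\langle\psi|K_m|\psi\rangle|^2 .
\end{equation}
Its average over all pure states is~\cite{HHH,Nielsen}
\begin{equation}
\Fb=\frac{Df^n+1}{D+1},\qquad f=\frac1{d^2}\sum_m|\Tr A_m|^2 .
\label{mean}
\end{equation}
Much less is known about the distribution. Ref.~\cite{PMM} treats it
for a single evolution operator. Ref.~\cite{MBE} gives an exact
expression for the variance and the bound $O(1/D)$. The standard tail
estimate, from L\'evy's lemma, is
$\Pb(|F-\Fb|\ge\delta)\le Ce^{-cD\delta^2}$~\cite{Magesan}, and it is
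still in use~\cite{Hartse}. Since $\Fb$ is exponentially small, this
estimate says nothing about deviations comparable to $\Fb$ once
$f\le d^{-1/2}$. Exact doubly exponential rates are known for a
different problem, the atypicality of reduced random
states~\cite{Wakakuwa}. We know of no limit law or matching tail
bounds for $F$ under a general local channel.

We obtain both. Theorem~\ref{bulk} gives the decay rate of the
variance and the limit law for every $\Phi$. Theorem~\ref{tail} gives
the probability of an atypically high fidelity. For relative
deviations it replaces the L\'evy exponent $D\Fb^2$ by the true one,
which is exponentially larger.

The tools come from Gaussian analysis. We use the Malliavin--Stein
method~\cite{NP}, Borell's isoperimetric approach to the tails of
Gaussian polynomials~\cite{Borell,Ledoux}, and the iterated matrix
Khintchine inequality~\cite{BLNH}. Our variational formula for the
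tail is of the mean-field type familiar from nonlinear large
deviations~\cite{CD}. The general estimates of
Refs.~\cite{Latala,ALM} control Gaussian chaoses up to constant
factors. They offer another route to tail exponents, but do not give
the sharp constants.

Section~\ref{general} defines the classes of states and proves the
two theorems. Section~\ref{four} works out the four channels of
Ref.~\cite{NDA}. Section~\ref{compare} compares classes and channels,
and Section~\ref{concl} concludes.

\section{Classes of states and their fidelity under local channels}
\label{general}

We use the classes of Ref.~\cite{NDA}. Each carries the uniform
measure on the unit sphere of the subspace that it spans.
\begin{itemize}
\item[(a)] \textbf{General states:} all unit vectors of $\mathbb C^D$.
\item[(b)] \textbf{GHZ-type states:}
$\alpha|0\cdots0\rangle+\beta|1\cdots1\rangle$.
\item[(c)] \textbf{W-type states:} $\sum_j\beta_j|e_j\rangle$, where
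$e_j$ has a single $1$, at qubit $j$.
\end{itemize}
This section concerns general states. We write $\psi=g/\|g\|$, where
$g\in\mathbb C^D$ has density $\pi^{-D}e^{-\|g\|^2}$. The variables
$\psi$ and $\|g\|$ are independent.

Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_2$ the
Hilbert--Schmidt norm. Define the tensor
$\T_{ijkl}=\sum_m(A_m)_{ij}\overline{(A_m)_{kl}}$. A \emph{flattening}
of a tensor is a matrix obtained by dividing its indices into two
nonempty groups. The flattening $(ij|kl)$ of $\T$ is the Choi matrix
$J\ge0$, which has trace $d$. Put
\begin{equation}
R=\Phi(I),\quad L=\frac1d\sum_m\overline{\Tr A_m}\,A_m,\quad
a=\|J\|,\quad b=\|R\|,\quad \omega=\Tr J^2,\quad
\mu=\max\{f,1/d\}.
\end{equation}
Thus $\Fb\asymp\mu^n$, where $\asymp$ means equality up to factors
independent of $n$. Let $\nu_n=\max_\psi F(\psi)$. This sequence is
supermultiplicative, so $\nu=\lim\nu_n^{1/n}$ exists and
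$\nu_n\le\nu^n$. Ernst and Klesse~\cite{EK} introduced $\nu$ and
proved that $\nu\ge\max_\phi\|\Phi(|\phi\rangle\langle\phi|)\|$.

A \emph{replacer} is a channel $\rho\mapsto\rho_0\Tr\rho$. We call
$\Phi$ \emph{regular} unless it is
\begin{itemize}
\item[(i)] the identity, or the replacer with $\rho_0=I/d$;
\item[(ii)] a replacer with $\rho_0$ pure; or
\item[(iii)] a unitary channel $U\cdot U^\dagger$ with $f\le1/d$.
\end{itemize}
Constants $C,c>0$ and $\theta<1$ do not depend on $n$ and may change
from line to line.

\subsection{Width and shape of the distribution}

Let $v$ be the largest of the numbers
\begin{equation}
\omega,\qquad d^2\|L\|_2^2,\qquad \|R\|_2^2,
\end{equation}
where the second is omitted if $L$ is a multiple of $I$, and the
third if $R=I$.

\begin{theorem}\label{bulk}
In case (i), $F$ is constant. For every other channel its variance
satisfies $\sigma^2\asymp(v/d^4)^n$. If $\Phi$ is regular, then
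\begin{equation}
\sup_x\left|\Pb\Big(\frac{F-\Fb}{\sigma}\le x\Big)
-\int_{-\infty}^x\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,dy\right|\le C\theta^n .
\end{equation}
In case (ii), $DF$ converges in law to an exponential variable of
mean one. In case (iii), $DF$ converges in law to $|\zeta|^2$ if
$f<1/d$ and to $|1+\zeta|^2$ if $f=1/d$. Here $\zeta$ is a centred
Gaussian with $\E|\zeta|^2=1$. It is real if $U^2$ is a multiple of
$I$, and circular complex otherwise.
\end{theorem}

\begin{proof}
Case (i) is immediate, and we exclude it from now on.

\emph{Step 1: decomposition.} Let $X$ be the swap on two copies of
the register, and put $P=(I+X)/2$, $M=\sum_mK_m\otimes K_m^\dagger$
and $S=PMP$. Then $F=\langle\psi\psi|S|\psi\psi\rangle$ and
\begin{equation}
4\Tr_2S=(dL)^{\otimes n}+(dL^\dagger)^{\otimes n}+R^{\otimes n}+I .
\label{ptrace}
\end{equation}
Let $(D+2)B$ be the traceless part of the right side. Since
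$\Tr_2[P(B\otimes I)P]=(D+2)B/4$, we get an orthogonal decomposition
\begin{equation}
S=\Fb P+P(B\otimes I)P+T,\qquad \Tr_2T=0 .
\label{decomp}
\end{equation}
Hence $F-\Fb=F_1(\psi)+F_2(\psi)$, where
$F_1(x)=\langle x|B|x\rangle$ and $F_2(x)=\langle xx|T|xx\rangle$ are
harmonic polynomials. It follows that $F_1(g)$ and $F_2(g)$ lie in
the Wiener chaoses of orders two and four. Their variances are
$\|B\|_2^2$ and $4\|T\|_2^2$. Dividing by the moments of $\|g\|$
gives the following form of the variance formula of Ref.~\cite{MBE}:
\begin{equation}
\sigma^2=\frac{\|B\|_2^2}{D(D+1)}
+\frac{4\|T\|_2^2}{D(D+1)(D+2)(D+3)} .
\label{var}
\end{equation}

\emph{Step 2: there is no cancellation.} Let $Z_i$ be finitely many
matrices with largest squared Hilbert--Schmidt norm $z$. Suppose that
any two of maximal norm are either equal or not proportional. Then
\begin{equation}
\Big\|\sum_iZ_i^{\otimes n}\Big\|_2^2
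=\sum_{i,l}(\Tr Z_i^\dagger Z_l)^n\asymp z^n ,
\label{nocancel}
\end{equation}
because each term equals $z^n$ or is exponentially smaller.

Apply this to the non-scalar matrices among $dL$, $dL^\dagger$ and
$R$. Their traces are positive, so the hypothesis holds. Removing the
trace has an exponentially small relative effect, since
$|\Tr Z|^2/d<\|Z\|_2^2$ for non-scalar $Z$. Thus
$D^2\|B\|_2^2\asymp z^n$, with $z$ the largest squared norm of these
matrices. If there are none, $B=0$.

Next, $4S$ is the sum of the $n$th tensor powers of the single-site
versions of $M$, $XM$, $MX$ and $XMX$. All four are rearrangements of
$\T$ and have squared norm $\omega$. Their traces are $d^2f$, $d$,
$d$ and $d^2f$. If two of them are proportional, comparing traces
shows that they are equal. (For the pair $M$, $XMX$, multiply by $X$
first.) Hence $\|S\|_2^2\asymp\omega^n$.

By Eq.~(\ref{decomp}),
\begin{equation}
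\|S-T\|_2^2=\tfrac12D(D+1)\Fb^2+\tfrac14(D+2)\|B\|_2^2
\le C\big[(d^2f^2)^n+(d\|L\|_2^2)^n+1+(\|R\|_2^2/d)^n\big].
\end{equation}
Let $\Omega$ be the unit vector corresponding to $I/\sqrt d$. Then
$df=\langle\Omega|J|\Omega\rangle$ and
$d\|L\|_2^2=\|J\Omega\|^2$. So $d^2f^2\le d\|L\|_2^2<\omega$, as $\Phi$
is not the identity. Also $1\le\|R\|_2^2/d\le\omega$, and the last
inequality is an equality only if $J=R\otimes I/d$, that is, for a
replacer. Therefore, unless $\Phi$ is a replacer,
\begin{equation}
\|S-T\|_2\le C\theta^n\omega^{n/2},\qquad \|T\|_2^2\asymp\omega^n .
\label{ST}
\end{equation}
For a replacer $T=0$, while $R\ne I$ and $\|R\|_2^2=d\omega>\omega$.
In both cases Eq.~(\ref{var}) gives $\sigma^2\asymp(v/d^4)^n$.

\emph{Step 3: the flattenings are small.} Let $\Phi$ be regular, and
let $\|T\|_{\rm fl}$ be the largest operator norm of a flattening of
$T$. We claim that
\begin{equation}
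\|T\|_{\rm fl}+D\|B\|\le C\theta^nv^{n/2}.
\label{flat}
\end{equation}
For a replacer, $T=0$. For a unitary with $1/d<f<1$ we have
$v=d^3f>d^2=\omega$, and $\|T\|_{\rm fl}\le\|S\|_2\le\omega^{n/2}$
suffices. For any other channel, no flattening of $\T$ has rank one:
\begin{itemize}
\item Rank one for $(ij|kl)$ means that $\Phi$ is unitary.
\item Rank one for $(ik|jl)$ means that $\Phi$ is a replacer.
\item Rank one for $(il|jk)$ means that $\Phi(Z)=xZ^{\mathsf T}y$ for
matrices $x,y$. Trace preservation gives $y=x^{-1}$. Then $J$ is
similar to the swap and has a negative eigenvalue, which is
impossible.
\item A flattening with one index on one side has the rank of a
partial trace of $J^2$. This is the rank of the same partial trace of
$J$, namely that of $R$ or $I$. It is one only in case (ii).
\end{itemize}
So each flattening of $\T$ has operator norm below $\sqrt\omega$.
These norms are multiplicative under tensor powers, and
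Eq.~(\ref{ST}) gives the claim for $T$.

For $B$ it is enough that $\|Z\|<\sqrt v$ for each non-scalar
$Z\in\{dL,R\}$. This is clear if $Z$ has rank at least two, as $R$
does. For unit vectors $x,y$, the Cauchy--Schwarz inequality gives
\[
|\langle x|dL|y\rangle|^2\le
\sum_m|\Tr A_m|^2\sum_m|\langle x|A_m|y\rangle|^2\le\Tr(dL).
\]
If $dL$ has rank one, then $\Tr(dL)\le\|dL\|$, and so $\|dL\|\le1$.
Finally $v\ge\omega>1$, since $\omega=1$ only for the replacer in
case (i). This proves Eq.~(\ref{flat}).

\emph{Step 4: normal approximation.} Put $W=F_1(g)/D+F_2(g)/D^2$.
Independence of $\psi$ and $\|g\|$ gives
$\E(W-F+\Fb)^2\le C\sigma^2/D$. In real standard Gaussian
coordinates, $W/\sqrt{\operatorname{Var}W}$ is a sum of two multiple
integrals with symmetric kernels $k_2$ and $k_4$ of bounded norm.
The kernels come from $B$ and $T$ by a change of coordinates of norm
one in each index, followed by symmetrisation. By Eq.~(\ref{flat}),
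all their flattenings have norm at most $C\theta^n$.

For a centred Gaussian polynomial $W'$ of unit variance, the
Wasserstein distance to the standard normal law is at most
$\E|1-\langle\nabla W',-\nabla\mathcal L^{-1}W'\rangle|$, where
$\mathcal L$ is the Ornstein--Uhlenbeck generator~\cite{NP}. By the
product formula for multiple integrals, this is here at most a
constant times the largest norm among the contractions
\[
k_2\otimes_1k_2,\quad k_2\otimes_1k_4,\quad k_2\otimes_2k_4,\quad
k_4\otimes_rk_4\ \ (r=1,2,3).
\]
Each is a flattening of one kernel applied to the other kernel, so
each has norm at most $C\theta^n$. Hence $(F-\Fb)/\sigma$ is within
$C\theta^n$ of normal in Wasserstein distance. The Kolmogorov
distance is at most twice the square root of this.

\emph{Step 5: the exceptions.} In case (ii), $F$ is a squared overlap
with a fixed vector, so $\Pb(F>x)=(1-x)^{D-1}$. In case (iii), choose
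the phase of $U$ so that $U^2=I$ if $U^2$ is scalar. Let $u_i$ be the
eigenvalues of $U^{\otimes n}$ and $u_*=(\Tr U/d)^n$ their mean. In
an eigenbasis,
\[
DF=\Big|\sqrt D\,u_*+\frac{D}{\|g\|^2}\zeta_n\Big|^2,\qquad
\zeta_n=\frac1{\sqrt D}\sum_i(u_i-u_*)(|g_i|^2-1).
\]
We have $\E|\zeta_n|^2=1-f^n$ and
$\E\zeta_n^2=(\Tr U^2/d)^n-u_*^2$. Lyapunov's theorem gives
$\zeta_n\to\zeta$ in law. Since $|\sqrt D u_*|^2=(df)^n$, and $u_*$ is
real when $U^2=I$, the symmetry of $\zeta$ gives the stated limits.
\end{proof}

\subsection{Probability of an atypically robust state}

For a regular channel, $\mu<\nu$. Indeed
$\nu\ge(df+1)/(d+1)>f$, and $\nu>1/d$ by the bound of Ref.~\cite{EK}.
We consider thresholds $t_n$ with
\begin{equation}
t_n\ge(1+\epsilon)\Fb\ \text{ for some fixed }\epsilon>0,\qquad
t_n^{1/n}\to\tau<\nu .
\label{thr}
\end{equation}
Thus $\tau\ge\mu$, and $t_n=x\Fb$ is allowed for every $x>1$. (For
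$\tau>\nu$ no state reaches the threshold when $n$ is large.) Put
\begin{equation}
I_n=-\ln\Pb(F\ge t_n),\qquad
\lambda_1=d\sqrt{\tau/\nu},\quad
\lambda_2=\frac{d^2\tau}{b},\quad
\lambda_3=\frac{d^2\tau}{a},\quad
\lambda=\min_i\lambda_i .
\end{equation}
We have $1<\lambda<d$, because $a=d$ only for unitaries and $b=d$
only in case (ii).

The three rates correspond to three ways of raising the fidelity. A
random state can acquire a small component along a state of high
fidelity. It can acquire a small component along the state that the
noise populates most. Or it can shift its expectation value of the
largest Kraus operator. The first two effects are described by
\begin{equation}
\Gamma_n(w)=\max_{\|\phi\|=1}\left\{
\sum_m\Big|\frac{\Tr K_m}{D}+w\langle\phi|K_m|\phi\rangle\Big|^2
+\frac{1+w+w\langle\phi|R^{\otimes n}|\phi\rangle}{D}\right\}.
\label{Gamma}
\end{equation}
This function is convex and unbounded, and $\Gamma_n(0)=(1+1/D)\Fb$.
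For large $n$ there is therefore a unique $w_n>0$ with
$\Gamma_n(w_n)=t_n$. For the third effect we need the symmetric matrix
$\Xi_{mm'}=\Tr A_mA_{m'}$, whose norm is at most $a$. Put $\chi=2$ if
$\|\Xi\|=a$, and $\chi=1$ otherwise.

\begin{theorem}\label{tail}
Let $\Phi$ be regular and let $t_n$ satisfy Eq.~(\ref{thr}).
\begin{itemize}
\item[(a)] $I_n^{1/n}\to\lambda$. Moreover, for every $\epsilon>0$,
$[-\ln\Pb(|F-\Fb|\ge\epsilon\Fb)]^{1/n}$ converges to the value of
$\lambda$ at $\tau=\mu$.
\item[(b)] If $\lambda_3>\lambda$ and $\lambda_1\ne\lambda_2$, then
$I_n\sim Dw_n$, except possibly when $\tau=1/d$ and $R/b$ is a
projection other than $I$.
\item[(c)] If $\tau>\mu$ and exactly one $\lambda_i$ equals
$\lambda$, then
\begin{equation}
I_n\sim\min\left\{D\sqrt{\frac{t_n}{\nu_n}},\ \frac{D^2t_n}{b^n},\
\frac{D^2t_n}{\chi a^n}\right\}.
\end{equation}
\end{itemize}
\end{theorem}

At $\tau=\mu$ we have $\lambda\ge d\mu$. The corresponding base in
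L\'evy's lemma is $d\mu^2$.

The proof rests on a finite-size estimate that needs no product
structure, and so also covers correlated noise. Let $\N$ be a
completely positive map on $D\times D$ matrices with Kraus operators
satisfying $\sum_mK_m^\dagger K_m\le I$. Define
\[
Y(x,y)=(\langle x|K_m|y\rangle)_m,\qquad H(x)=\|Y(x,x)\|^2 .
\]
Let $\hat a$ be the norm of the Choi matrix of $\N$, and put
\begin{gather*}
\hat b=\max\{1,\|\N(I)\|\},\quad
\hat f=D^{-2}\sum_m|\Tr K_m|^2,\quad
\hat\nu=\max_{\|x\|=1}H(x),\quad \ell=\ln(2D),\\
\kappa=\max\big\{\hat a,(\hat a\hat b)^{1/2},\hat b^{1/2}\big\},\qquad
V=(D^2\hat f+D)\hat a+\|\N(I)\|_2^2+D .
\end{gather*}
For a fixed vector $h$, Wick's theorem gives
\begin{equation}
\E H(g+h)=\sum_m|\Tr K_m+\langle h|K_m|h\rangle|^2+\Tr\N(I)
+\langle h|\N(I)+\N^*(I)|h\rangle ,
\label{shift}
\end{equation}
where $\N^*$ is the adjoint map. Let $\M(r)$ be the maximum of this
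expression over $\|h\|^2\le r$.

\begin{proposition}\label{prop}
There is an absolute constant $C$ such that the following holds for
every $r\ge1$, with
\[
\Delta(r)=C\Big[\sqrt{rV}+\ell\kappa r
+r^{3/2}\sqrt{\hat\nu(\hat b+\ell\kappa)}\Big].
\]
With probability at least $1-e^{-r}$, $H(g)$ is within $\Delta(r)$ of
one of the values (\ref{shift}) with $\|h\|^2\le r$. Moreover,
$\Pb\big(H(g)\ge\M(r)-\Delta(r)\big)\ge e^{-r}/2$.
\end{proposition}

\begin{proof}
We first check that every flattening of the tensor $\T$ of $\N$ has
norm at most $\kappa$. For $(ij|kl)$ the norm is $\hat a$. For
$(ik|jl)$ it is at most $\hat b^{1/2}$, by the operator Schwarz
inequality $\N(Z)^\dagger\N(Z)\le\hat b\,\N(Z^\dagger Z)$. For
$(il|jk)$ it is
$\|\sum_m(I\otimes K_m^\dagger)(K_m\otimes I)\|\le1$. For a single
index the squared norm is the norm of a partial trace of
$J^2\le\hat aJ$, and so is at most $\hat a\hat b$.

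Now contract any two indices of $\T$ with $g$ or $\bar g$, and
subtract the mean. The resulting random matrix $\mathcal A$ satisfies
\begin{equation}
\E\|\mathcal A\|\le C\ell\kappa .
\label{chaos}
\end{equation}
To see this, write $\mathcal A=A(x,x)-\E A(x,x)$, with $A$ symmetric
bilinear and $x$ a real standard Gaussian vector. If $x'$ is an
independent copy, then $\mathcal A=\E_{x'}A(x+x',x-x')$. Since
$x\pm x'$ are independent, $\E\|\mathcal A\|\le2\E\|A(x,x')\|$. The
matrix Khintchine inequality (see Ref.~\cite{BLNH}) states that, for
matrices $C_i$ with at most $N$ rows and columns,
\[
\E\Big\|\sum_ix_iC_i\Big\|\le C\sqrt{\ln(2N)}\,
\max\Big\{\Big\|\sum_iC_iC_i^\dagger\Big\|,
\Big\|\sum_iC_i^\dagger C_i\Big\|\Big\}^{1/2}.
\]
The two terms on the right are the norms of the row and column
concatenations of the $C_i$. Applying the inequality to $x$ and then
to $x'$ leaves only flattenings of $\T$, which proves
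Eq.~(\ref{chaos}).

Expand $H(g+h)=\sum_{k=0}^4H_k$ by degree in $h$. The term $H_4$ is
not random, and $H_1$ and $H_3$ have mean zero. We bound the
fluctuating terms uniformly over $\|h\|^2\le r$.

With $S$ as in Step 1, Wick's theorem gives
$\operatorname{Var}H(g)=16\|\Tr_2S\|_2^2+4\|S\|_2^2$. This is at most
$CV$, because $\|S\|_2^2\le\hat aD$ and
$\|\sum_m\overline{\Tr K_m}K_m\|_2^2\le D^2\hat f\hat a$. As $H$ has
degree four, its Hermite expansion also gives
$\E\|\nabla H(g)\|^2\le CV$. Thus
\[
\E|H_0-\E H_0|+\E\sup_h|H_1|\le C\sqrt{rV}.
\]
The difference $H_2-\E H_2$ is a sum of six quadratic expressions in
$h$ whose matrices satisfy Eq.~(\ref{chaos}). Hence
$\E\sup_h|H_2-\E H_2|\le C\ell\kappa r$. Finally,
$H_3=2\operatorname{Re}\langle Y(h,h),Y(g,h)+Y(h,g)\rangle$, so that
\[
\sup_h|H_3|\le2r^{3/2}\hat\nu^{1/2}
\big(\|\N(gg^\dagger)\|^{1/2}+\|\N^*(gg^\dagger)\|^{1/2}\big).
\]
By Eq.~(\ref{chaos}), both norms inside the bracket have mean at most
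$\hat b+C\ell\kappa$.

All these bounding quantities are even in $g$. By Markov's inequality
there is a set $G=-G$ of Gaussian measure at least $1/2$ such that,
for all $x\in G$ and $\|h\|^2\le r$,
\[
|H(x+h)-\E H(g+h)|\le\Delta(r).
\]
The Gaussian isoperimetric inequality~\cite{Borell,Ledoux} shows that
the $\sqrt r$-neighbourhood of $G$ has measure at least $1-e^{-r}$.
This proves the first assertion. For the second, take $h$ attaining
$\M(r)$. By symmetry of $G$,
\[
\Pb(g\in G+h)=e^{-\|h\|^2}
\E\big[1_G\cosh(2\operatorname{Re}\langle h,g\rangle)\big]\ge e^{-r}/2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
Take $\N=\Phi^{\otimes n}$, so that
$(\hat a,\hat b,\hat f,\hat\nu)=(a^n,b^n,f^n,\nu_n)$. Put $s=D^2t_n$.
Then $D^2f^n\le s$ and $D\le2s$. Since $H(g)=\|g\|^4F(\psi)$, for each
fixed $\delta>0$ and large $n$,
\begin{equation}
\Pb\big(H\ge(1+\delta)s\big)-e^{-cD}\le\Pb(F\ge t_n)
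\le2\,\Pb\big(H\ge(1-\delta)s\big).
\label{transfer}
\end{equation}
The term $e^{-cD}$ will be negligible because $\lambda<d$.

By Eq.~(\ref{shift}),
$\M(Dw)=D^2\max\{\Gamma_n(0),\Gamma_n(w)\}$. So $\M$ is convex, and
$\M(0)=D^2f^n+D\le(1-\epsilon')s$ for some $\epsilon'>0$ and all large
$n$. The same equation gives
\begin{gather}
|\E H(g+h)-\M(0)|\le2Df^{n/2}r\sqrt{\nu_n}+r^2\nu_n+2rb^n
\qquad(\|h\|^2\le r),\label{up}\\
\M(r)\ge\max\big\{rb^n,\ (r\sqrt{\nu_n}-Df^{n/2})_+^2\big\}.
\label{low}
\end{gather}
If $r^{1/n}\to r_0$, then the $n$th roots of the three ratios
\begin{equation}
r^2\nu_n/s,\qquad rb^n/s,\qquad ra^n/s
\label{ratios}
\end{equation}
tend to $(r_0/\lambda_1)^2$, $r_0/\lambda_2$ and $r_0/\lambda_3$.

\emph{Step 1: lower bound on $I_n$.} Take $r=r_0^n$ with
$1<r_0<\lambda$. All three ratios are exponentially small, and
$\|R^{\otimes n}\|_2^2\le Db^n$. Hence $\Delta(r)$ and the right side
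of Eq.~(\ref{up}) are $o(s)$. Proposition~\ref{prop} shows that
$H=\M(0)+o(s)$ with probability at least $1-e^{-r}$. Thus
$\liminf I_n^{1/n}\ge\lambda$. Taking $t_n=(1+\epsilon)\Fb$ and using
the independence of $\psi$ and $\|g\|$, we also get
$\Pb(F\le(1-\epsilon)\Fb)\le2e^{-r}$.

\emph{Step 2: upper bound on $I_n$ when
$\lambda=\min\{\lambda_1,\lambda_2\}$.} Take $r=r_0^n$ with
$\lambda<r_0<d$. By Eq.~(\ref{low}), $\M(r)/s\to\infty$. Let $h$
attain $\M(r)$. The polynomial $H(g+h)$ is nonnegative and has degree
four, so its $L^2$ and $L^1$ norms are comparable by
hypercontractivity~\cite{Ledoux}. By the Paley--Zygmund inequality,
the set $E=\{x:H(x+h)\ge\M(r)/2\}$ has measure at least $c$. Jensen's
inequality now gives
\[
\Pb(g\in E+h)=\E\big[1_Ee^{-\|h\|^2-2\operatorname{Re}\langle h,g\rangle}\big]
\ge c\,e^{-r-C\sqrt r}.
\]
Hence $\limsup I_n^{1/n}\le\lambda$.

\emph{Step 3: upper bound on $I_n$ when
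$\lambda_3<\min\{\lambda_1,\lambda_2\}$.} For a unit vector $e$, put
$K_e=\sum_me_mK_m$ and $Q_e=(K_e+K_e^\dagger)/2$. Then
\[
\sqrt{H(x)}=\max_e\langle x|Q_e|x\rangle,\qquad
\|Q_e\|\le\sqrt{\nu_n},\qquad |\Tr Q_e|\le Df^{n/2}.
\]
Let $\alpha_n=\max_e\|Q_e\|_2^2$. With the product Kraus operators,
$2\|Q_e\|_2^2=\|K_e\|_2^2+\operatorname{Re}e^{\mathsf T}\Xi^{\otimes n}e$.
Choosing the phase of $e$ shows that
$a^n\le2\alpha_n\le a^n+\|\Xi\|^n$. If $\|\Xi\|=a$, Takagi's
factorisation gives a unit $e$ with
$\Tr K_e^2=e^{\mathsf T}\Xi^{\otimes n}e=a^n$. Since
$\|K_e\|_2^2\ge|\Tr K_e^2|$, this gives $\alpha_n=a^n$. In both cases
$2\alpha_n\sim\chi a^n$.

Put $Z_e=\langle g|Q_e|g\rangle-\Tr Q_e$, and let $q_i$ be the
eigenvalues of $Q_e$. For $y=O(\sqrt s/a^n)$ we have
$y\sqrt{\nu_n}\to0$, because $\lambda_3<\lambda_1$. Therefore,
uniformly in $e$,
\begin{equation}
\ln\E e^{yZ_e}=\sum_i[-\ln(1-yq_i)-yq_i]
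=(1+o(1))\,y^2\|Q_e\|_2^2/2 .
\label{mgf}
\end{equation}
Take $e$ attaining $\alpha_n$, with its sign chosen so that
$\Tr Q_e\ge0$. Apply the G\"artner--Ellis theorem~\cite{DZ} to
$Z_e/\sqrt s$ at speed $s/\alpha_n\to\infty$. For fixed $x>0$ it gives
\[
\Pb(H\ge x^2s)\ge\Pb(Z_e\ge x\sqrt s)
=\exp\big[-(x^2/2+o(1))s/\alpha_n\big].
\]
Hence $I_n\le(1+o(1))s/(\chi a^n)$. This completes the proof of (a).

\emph{Step 4: proof of (b).} Put $r=Dw_n$, so that $\M(r)=s$.
Equation~(\ref{low}) gives $rb^n\le s$ and $r^2\nu_n\le4s$. Together
with Eq.~(\ref{up}), this shows that $r^{1/n}\to\lambda$. So the third
ratio in Eq.~(\ref{ratios}) is exponentially small. One of the first
two is exponentially small and the other is bounded. Also, $r/D$ is
exponentially small.

We check that $\Delta(2r)=o(s)$. First, $\ell\kappa r=o(s)$, because
$r(ab)^{n/2}=\sqrt{ra^n\cdot rb^n}$ and $rb^{n/2}\le\sqrt{rs}$. Next,
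the square of the last term of $\Delta$ is of order
$r^2\nu_n(rb^n+\ell\kappa r)=o(s^2)$. Finally,
\[
rV\le3s\cdot ra^n+rD+r\|R\|_2^{2n}.
\]
The first two terms are $o(s^2)$. So is the third if $R=I$.
Otherwise it is at most $s(\|R\|_2^2/b)^n$. Now
$\|R\|_2^2/b\le d\le d^2\tau$, and both inequalities are equalities
only in the excluded case. Hence $rV=o(s^2)$.

Convexity of $\M$ gives, for $0<\delta<1$,
\[
\M((1-\delta)r)\le(1-\delta\epsilon')s,\qquad
\M((1+\delta)r)\ge(1+\delta\epsilon')s .
\]
Proposition~\ref{prop} and Eq.~(\ref{transfer}) now place $I_n/r$
between $1-\delta-o(1)$ and $1+\delta+o(1)$. This proves (b).

\emph{Step 5: proof of (c).} Since $\tau>\mu$, we have $\M(0)=o(s)$.
If the minimum is $\lambda_1$ or $\lambda_2$, part (b) applies. With
$r=Dw_n$, Eqs.~(\ref{shift})--(\ref{low}) give $r^2\nu_n\sim s$ in the
first case. In the second they give $rb^n\sim s$, as $r=o(s)$. These
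are the first two entries of the formula.

Suppose the minimum is $\lambda_3$. Choose mutually orthogonal Kraus
operators and split $H=H'+H''$, where $H'$ contains those with
$\|K_m\|_2^2>a^n/n^2$. The map defining $H''$ has
$\hat a\le a^n/n^2$, and its other parameters are at most those of
$\Phi^{\otimes n}$. At $r=2s/a^n$, the first two ratios in
Eq.~(\ref{ratios}) are exponentially small and
$\ell\hat ar=O(s/n)$. So $\M(r)$ and $\Delta(r)$ are $o(s)$ for this
map, and Proposition~\ref{prop} gives
$\Pb(H''\ge\delta s)\le e^{-2s/a^n}$.

The number of operators in $H'$ is at most $n^2D/a^n=o(s/a^n)$. Their
unit coefficient vectors therefore have a $\delta$-net of size
$\exp[o(s/a^n)]$. We have
$(1-\delta)\sqrt{H'}\le\max\langle g|Q_e|g\rangle$, with the maximum
over the net, and $\Tr Q_e=o(\sqrt s)$. By Eq.~(\ref{mgf}) and the
Chernoff bound,
$\Pb(Z_e\ge x\sqrt s)\le\exp[-(x^2/2-o(1))s/\alpha_n]$ for each $e$. A
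union bound, followed by $\delta\to0$, gives
$I_n\ge(1-o(1))s/(\chi a^n)$. This matches Step 3.
\end{proof}

\section{Evolution under four standard channels}
\label{four}

All channels in this section are regular, so the fidelity of general
states is asymptotically Gaussian. For each we compute $v$ and
\[
I_n(x)=-\ln\Pb(F\ge x\Fb),\qquad x>1 .
\]
For comparison we also record the fidelities of GHZ-type and W-type
states, for at least two qubits. These are elementary and follow by
applying the channel to the basis operators involved. We write
$u=|\alpha|^2$, which is uniform on $[0,1]$, and
$\Pi=\sum_j|\beta_j|^4$, whose mean is $2/(n+1)$.

\subsection{Zero temperature bath}

As in Ref.~\cite{NDA}, $|0\rangle$ decays to $|1\rangle$. For damping
probability $0<\gamma<1$, put $\xi=\sqrt{1-\gamma}$. The Kraus
operators are $A_0=\xi|0\rangle\langle0|+|1\rangle\langle1|$ and
$A_1=\sqrt\gamma\,|1\rangle\langle0|$. Then
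\[
f=\tfrac14(1+\xi)^2,\quad L=\sqrt f\,A_0,\quad
R=\operatorname{diag}(1-\gamma,1+\gamma),\quad a=1+\xi^2,\quad \nu_n=1,
\]
\[
v=\max\{2+2\xi^4,\ (1+\xi)^2(1+\xi^2),\ 2+2\gamma^2\}.
\]
The state $|1\cdots1\rangle$ maximises every term of
Eq.~(\ref{Gamma}), so
\[
\Gamma_n(w)=(f^{n/2}+w)^2+2^{-n}[1+w+w(1+\gamma)^n].
\]
At $\tau=\mu$ we have $\lambda_3>\lambda_1$, since
$a<1+\xi\le2\sqrt\mu$. The sign of $\lambda_2-\lambda_1$ is that of
$2\sqrt\mu-(1+\gamma)$. It changes once, at $\gamma=\xi$, that is, at
$\gamma_*=(\sqrt5-1)/2$. Theorem~\ref{tail}(b) gives
\begin{equation}
I_n(x)\sim\begin{cases}
(\sqrt x-1)\,(1+\sqrt{1-\gamma})^n,&\gamma<\gamma_*,\\[3pt]
(x-1)\,\Fb\,[4/(1+\gamma)]^n,&\gamma>\gamma_* .
\end{cases}
\end{equation}
Both the exponent and the dependence on $x$ change form at
$\gamma_*$. For the other two classes,
\[
F_{\rm GHZ}=(1-u+u\xi^n)^2+u(1-u)\gamma^n,\qquad
F_{\rm W}=(1-\gamma)^{n-1}.
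\]

\subsection{Dephasing channel}

Let the channel multiply off-diagonal elements by $\eta\in(0,1)$. Then
$f=(1+\eta)/2$, $L=fI$, $R=I$, $a=2f$, $\nu_n=1$ and $v=2+2\eta^2$. For
this and every other Pauli channel, $L=fI$ and $R=I$ imply
\begin{equation}
\Gamma_n(w)=(1+2w)(f^n+2^{-n})+w^2\nu_n .
\label{pauli}
\end{equation}
Here $\lambda_1<2\le\lambda_2,\lambda_3$, and therefore
\begin{equation}
I_n(x)\sim2^n\sqrt{(x-1)\Fb}\,.
\end{equation}
For the other classes,
\[
F_{\rm GHZ}=1-2u(1-u)(1-\eta^n),\qquad
F_{\rm W}=\eta^2+(1-\eta^2)\Pi .
\]

\subsection{Collective dephasing channel}

A site is now a pair of qubits, so $d=4$ and the register has $2n$
qubits. The channel multiplies the matrix element $(i,j)$ by
$\eta^{(m_i-m_j)^2}$, where $m=(1,0,0,-1)$ and $0<\eta<1$. The
eigenvalues of $4L$ are the row sums of this array, namely
$1+2\eta+\eta^4$ and $2+2\eta$, each twice. We have $R=I$, $\nu_n=1$,
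and
\[
f=\tfrac18(3+4\eta+\eta^4),\quad \omega=6+8\eta^2+2\eta^8,\quad
v=2(1+2\eta+\eta^4)^2+8(1+\eta)^2 .
\]
Since $a^2\le\omega<16f$, the unique minimum is $\lambda_1=4\sqrt f$.
The state $|01\rangle^{\otimes n}$ is optimal in Eq.~(\ref{Gamma}),
and
\[
\Gamma_n(w)=f^n+2w\Big(\frac{1+\eta}2\Big)^n+w^2+\frac{1+2w}{4^n}.
\]
The terms linear in $w$ are negligible, because
$f-(1+\eta)^2/4=(1-\eta^2)^2/8>0$. Hence
\begin{equation}
I_n(x)\sim4^n\sqrt{(x-1)\Fb}\,.
\end{equation}
For the other classes,
\[
F_{\rm GHZ}=1-2u(1-u)(1-\eta^{4n}),\qquad
F_{\rm W}=\eta^2+(1-\eta^2)\sum_{j=1}^n(|\beta_{2j-1}|^2+|\beta_{2j}|^2)^2 .
\]
The last sum has mean $3/(2n+1)$.

\subsection{Depolarising channel}

Let each nontrivial Pauli error occur with probability $p/3$, where
$0<p\le1$ and $p\ne3/4$. Put $q=2p/3$. Then $f=1-p$,
$v=4(1-p)^2+4p^2/3$ and $a\le2\mu$. Again
$\lambda_1<2\le\lambda_2,\lambda_3$, and Eq.~(\ref{pauli}) gives
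\begin{equation}
I_n(x)\sim2^n\sqrt{(x-1)\Fb/\nu_n}\,.
\end{equation}
In terms of the reduced states $\psi_A$ on subsets $A$ of the qubits,
$F=\sum_A(1-2q)^{|A|}q^{n-|A|}\Tr\psi_A^2$. For $p<3/4$ the weights are
positive, so product states are optimal and $\nu_n=(1-q)^n$. For
$p>3/4$ it is known that $\nu=q$~\cite{EK}. For the other classes,
\begin{align*}
F_{\rm GHZ}&=[1-2u(1-u)](1-q)^n+2u(1-u)[q^n+(1-2q)^n],\\
F_{\rm W}&=(1-q)^{n-2}\big\{(1-q)^2\Pi+[q^2+(1-2q)^2](1-\Pi)\big\}.
\end{align*}

\section{Comparison of classes and channels}
\label{compare}

\subsection{General states}

Ref.~\cite{NDA} found that the average fidelities for the first three
channels fall on a common curve. The parameters used there correspond
to $\gamma=1-e^{-1}$, $\eta=e^{-1.24}$ and $\eta=e^{-2.5}$,
respectively. All three give $f\approx0.645$ per qubit, so
Eq.~(\ref{mean}) explains the coincidence.

The distributions nevertheless differ. By Theorem~\ref{bulk}, the
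standard deviation shrinks per added qubit by factors of about $0.47$,
$0.37$ and $0.47$. By Theorem~\ref{tail}, $I_n(x)$ grows per added
qubit by factors of about $1.58$, $1.61$ and $1.61$. The value
$\gamma=1-e^{-1}\approx0.632$ lies just above $\gamma_*\approx0.618$.
L\'evy's lemma gives no relative concentration in any of these cases,
since $2(0.645)^2<1$.

\subsection{GHZ-type and W-type states}

The large-$n$ behaviour of the average fidelities is as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
Channel & General & GHZ-type & W-type\\
\hline
Zero temperature bath & $\asymp\max\{f,1/2\}^n$ & $\to1/3$ & $(1-\gamma)^{n-1}$\\
Dephasing & $\sim f^n$ & $\to2/3$ & $\to\eta^2$\\
Collective dephasing & $\sim f^n$ & $\to2/3$ & $\to\eta^2$\\
Depolarising ($p<3/4$) & $\asymp\max\{1-p,1/2\}^n$ & $\asymp(1-2p/3)^n$ & $\asymp(1-2p/3)^n$\\
\hline
\end{tabular}
\end{center}
For the zero temperature bath this confirms the ordering observed in
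Ref.~\cite{NDA}, at every damping probability. For both kinds of
dephasing, the W-type average tends to a positive limit while that of
general states vanishes exponentially. W-type states are eventually
more robust than GHZ-type states when $\eta^2>2/3$.

For depolarisation, Ref.~\cite{NDA} reports one sharp fidelity common
to the three classes. That is the behaviour of a depolarising map
acting on the register as a whole. When the qubits depolarise
independently, the table shows that general states are exponentially
more fragile than the other two classes.

\section{Conclusions}
\label{concl}

We have found the decay rate of the variance and the limit law of the
fidelity of general states, for every channel acting independently on
identical sites. For regular channels the law is Gaussian, and the
fidelity concentrates around its exponentially small mean with a
doubly exponential tail. The exponent of this tail is fixed by the
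norm of the Choi matrix, the norm of $\Phi(I)$, and the regularised
maximum fidelity. For the four standard channels we obtained the full
rate function of the upper tail, apart from the single damping value
$\gamma_*$, where we have the exponent.

Some questions remain. We have not determined the leading constant of
$I_n$ when two of the $\lambda_i$ tie for the minimum, when
$\tau=\mu$ and $\lambda_3$ is the minimum, or in the case excluded
from Theorem~\ref{tail}(b). For the lower tail we have an upper bound
on the probability, but not its exact exponent.

\end{document}
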